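\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\S{\mathbf{S}}
\def\zero{\mathbf{0}}
\def\conv{\operatorname{conv}}
\def\depth{\operatorname{depth}}

\title{Sharp bounds for octahedral systems and colourful simplicial depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least number of edges of an octahedral system without isolated vertex, for all class sizes. For $n$ classes of size $m$ it equals $\min(m^2,n(m-2)+2)$. We then show that if the origin has Tukey depth $k_i\geq1$ in a set of $m_i$ points of $\R^d\setminus\{\zero\}$, for $i=1,\ldots,d+1$, then it lies in at least $k_1\cdots k_{d+1}(\sum_i m_i/k_i-2d)$ colourful simplices. This bound is sharp for all values of the parameters, and it contains both Sarrabezolles' bound $d^2+1$ and Wagner's inequality for simplicial depth. The sharp upper bound is obtained as well. Finally, for $d+1$ points of each colour, the octahedral systems of the configurations of depth $d^2+1$ correspond to the trees on $d+1$ nodes, and the next possible depth is $d^2+d$.
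\end{abstract}

\maketitle

\section{Introduction}
\subsection{Preliminaries}
Let $V_1,\ldots,V_n$ be disjoint finite sets, called {\em classes}, of sizes $m_i\geq2$. An {\em octahedral system} is a set of {\em edges} $E\subseteq V_1\times\cdots\times V_n$ such that $|E\cap(X_1\times\cdots\times X_n)|$ is even whenever each $X_i$ is a two-element subset of $V_i$. A vertex lying in no edge is {\em isolated}. We write $\nu(m_1,\ldots,m_n)$ for the least size of an octahedral system without isolated vertex.

A {\em colourful point configuration} $\S$ consists of $d+1\geq2$ finite families $\S_1,\ldots,\S_{d+1}$ of points of $\R^d\setminus\{\zero\}$, called {\em colours}. Repeated points are allowed and are counted with multiplicity. Let $E(\S)$ be the set of tuples in $\S_1\times\cdots\times\S_{d+1}$ whose convex hull contains $\zero$. The {\em colourful simplicial depth} is $\depth(\S)=|E(\S)|$. As in~\cite{ABP}, the configuration is in {\em relative general position} if no $d$ points of distinct colours have $\zero$ in their convex hull. In that case $E(\S)$ is an octahedral system. This is the Octahedron Lemma~\cite{BM,DHST}.

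Let $\mu(d)$ be the least depth when every colour has $d+1$ points and contains $\zero$ in its convex hull. It is positive by B\'ar\'any's colourful Carath\'eodory theorem~\cite{Bar}. Deza, Huang, Stephen, and Terlaky~\cite{DHST} proved $2d\leq\mu(d)\leq d^2+1$ and conjectured that the upper bound is exact. Quadratic lower bounds followed in~\cite{BM,ST,DSX}. Deza, Meunier, and Sarrabezolles~\cite{DMS} showed that, for $n$ classes of size $m$ with $4\leq m\leq n$,
$$\tfrac12m^2+\tfrac52m-11\leq\nu(m,\ldots,m)\leq\min(m^2,n(m-2)+2).$$
Sarrabezolles~\cite{Sar} then settled the case $m=n$, and with it the conjecture $\mu(d)=d^2+1$. Our first result gives $\nu$ for all parameters. We write $x^+=\max(x,0)$.

\begin{theorem}\label{thm:nu}
Let $2\leq m_1\leq\cdots\leq m_n$ and put $m_0=1$. Then
$$\nu(m_1,\ldots,m_n)=\min_{0\leq s\leq n}\Big\{2m_s+\sum_{i>s}(m_i-2)+(m_s-n+s)^+(m_1-2)\Big\}.$$
In particular, $\nu(m,\ldots,m)=\min(m^2,n(m-2)+2)$ for all $m\geq2$ and $n\geq1$.
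\end{theorem}

For point configurations we prove a bound that also takes into account how deep the origin lies in each colour. The {\em Tukey depth} of $\zero$ in $\S_i$ is the least number of points of $\S_i$ in a closed halfspace containing $\zero$. It is positive exactly when $\zero\in\conv(\S_i)$, and it is at most $|\S_i|/2$.

\begin{theorem}\label{thm:main}
Suppose that $|\S_i|=m_i$ and that $\zero$ has Tukey depth at least $k_i$ in $\S_i$, where $k_1,\ldots,k_{d+1}$ are positive integers. Then
$$\depth(\S)\geq k_1\cdots k_{d+1}\Big(\frac{m_1}{k_1}+\cdots+\frac{m_{d+1}}{k_{d+1}}-2d\Big).$$
If $\S$ is in relative general position, then also
$$\depth(\S)\leq\prod_{i=1}^{d+1}k_i+\prod_{i=1}^{d+1}(m_i-k_i).$$
Both bounds are attained in relative general position for all $d\geq1$ and all $m_i\geq2k_i\geq2$.
\end{theorem}

The lower bound for $k_i=1$ and $m_i=d+1$ is the theorem of Sarrabezolles. The upper bound for $k_i=1$ is the theorem of Adiprasito, Brinkmann, Padrol, Pat\'ak, Pat\'akov\'a, and Sanyal~\cite{ABP}. Taking $k_i=1$ with arbitrary sizes gives the exact counting form of B\'ar\'any's theorem.

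\begin{corollary}\label{cor:k1}
If $\zero\in\conv(\S_i)$ for all $i$, then $\depth(\S)\geq|\S_1|+\cdots+|\S_{d+1}|-2d$. This is best possible for all sizes $|\S_i|\geq2$.
\end{corollary}

Letting the sizes tend to infinity gives a statement on random simplices.

\begin{corollary}\label{cor:random}
Let $\xi_1,\ldots,\xi_{d+1}$ be independent random points of $\R^d\setminus\{\zero\}$. Suppose that each closed halfspace containing $\zero$ contains $\xi_i$ with probability at least $\tau_i>0$. Then
$$\Pr\big(\zero\in\conv(\xi_1,\ldots,\xi_{d+1})\big)\geq\tau_1\cdots\tau_{d+1}\Big(\sum_i\frac1{\tau_i}-2d\Big).$$
If any $d$ of the $\xi_i$ are almost surely linearly independent, this probability is at most $\prod_i\tau_i+\prod_i(1-\tau_i)$.
\end{corollary}

For identically distributed points the lower bound is $(d+1)\tau^d-2d\tau^{d+1}$, which is Wagner's inequality~\cite{Wag}; see also the survey~\cite{DGMM}. When all $\tau_i=1/2$, both bounds equal Wendel's value $2^{-d}$~\cite{Wen}.

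Our last result describes the equality cases of Corollary~\ref{cor:k1} and the gap above them. It involves the {\em tree systems}, which are defined in Section~\ref{sec:prop}.

\begin{theorem}\label{thm:gap}
Let $\S$ be in relative general position, with $\zero\in\conv(\S_i)$ and $|\S_i|=m_i\geq3$ for all $i$. Put $N=\sum_im_i-2d$ and $m=\min_im_i$. Then either $E(\S)$ is a tree system and $\depth(\S)=N$, or $\depth(\S)\geq N+m-2$. Every tree system occurs, and the value $N+m-2$ is attained.
\end{theorem}

Thus, for $d\geq2$ and $d+1$ points of each colour, the second smallest depth is $d^2+d$. By Proposition~\ref{prop:tree}, the systems $E(\S)$ with $d^2+1$ edges are, up to isomorphism, in bijection with the trees on $d+1$ nodes.

Section~\ref{sec:prop} develops the linear algebra of octahedral systems. Section~\ref{sec:add} contains the geometric examples and answers the monotonicity question of~\cite{DMS}. Theorems~\ref{thm:nu} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:gap} in Section~\ref{sec:small}. Of the results recalled above, the proofs use only the Octahedron Lemma.

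Several ingredients come from elsewhere. The tensor description of octahedral systems is the dual form of the one in~\cite{DMS}, and the use of umbrellas follows~\cite{Sar}. Parts (i) and (iii) of Proposition~\ref{prop:rank} are special cases of results of Lovitz and Petrov~\cite{LP}, part (iii) being an instance of their splitting theorem; see also the Kneser theorem for codes of Mirandola and Z\'emor~\cite{MZ}. Lemma~\ref{lem:geo}(a) is a linear-algebraic form, for halfspaces, of the optimal colourful fractional Helly theorem of Bulavka, Goodarzi, and Tancer~\cite{BGT}, which McGinnis~\cite{McG} extended to Leray complexes. The idea of proving anisotropy in characteristic two by differentiation, used in Lemma~\ref{lem:aniso}, is due to Papadakis and Petrotou~\cite{PP}.

\subsection{Definitions}
Let $E$ be any subset of $V_1\times\cdots\times V_n$. A class is {\em covered} by $E$ if none of its vertices is isolated, and $I(E)$ is the set of indices of the covered classes. The {\em link} $E_x$ of $x\in V_j$ is the set of tuples in $\prod_{i\neq j}V_i$ that form an edge with $x$. Sums of sets of tuples are symmetric differences. An octahedral system is {\em minimal} if it is nonempty and properly contains no nonempty octahedral system. An {\em umbrella of colour $i$} is a set of $m_i$ tuples that agree outside the $i$th coordinate. A set of vertices is {\em colourful} if it meets each class at most once.

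Let $Q_i$ be the quotient of $\F_2^{V_i}$ by the all-one vector, and let $\bar v\in Q_i$ be the image of the basis vector $v$. The only linear relation among these vectors is $\sum_{v\in V_i}\bar v=0$. For a tuple $e$ put $\bar e=\bar e_1\otimes\cdots\otimes\bar e_n$. The {\em span} of $E$ is the span of the $\bar e$ with $e\in E$, and its dimension is the {\em rank} $r(E)$. A nonempty set $E$ is {\em connected} if it has no partition into two nonempty parts whose spans meet only in $0$. For $I\subseteq\{1,\ldots,n\}$ put
$$b(I)=1+\sum_{i\in I}(m_i-2).$$

For a configuration we set $n=d+1$ and $V_i=\S_i$. In relative general position, each tuple of $E(\S)$ spans a $d$-simplex with $\zero$ in its interior, so small perturbations do not change $E(\S)$.

\section{Combinatorial properties of octahedral systems}\label{sec:prop}

We first bound the size of a minimal system, and then describe systems attaining the bound.

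\begin{proposition}\label{prop:tensor}
A set $E$ is an octahedral system if and only if $\sum_{e\in E}\bar e=0$. In that case $\sum_{e\in E}\prod_i\phi_i(e_i)=0$ for every field $\F$ of characteristic two and all functions $\phi_i:V_i\to\F$ whose values sum to zero.
\end{proposition}
\begin{proof}
The functions on $V_i$ with zero sum are spanned by the indicator functions of two-element sets. By multilinearity, the second identity is therefore equivalent to the definition of an octahedral system. For $\F=\F_2$ these functions form the dual of $Q_i$, which gives the first statement.
\end{proof}

Hence umbrellas are minimal octahedral systems, and sums of octahedral systems are octahedral systems. Every octahedral system is a disjoint union of minimal ones. A minimal system $E$ is connected and has $|E|=r(E)+1$.

\begin{proposition}\label{prop:rank}
Let $E$ be connected.
\begin{itemize}
\item[(i)] The projection of $E$ to any nonempty set of coordinates is connected.
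\item[(ii)] If $i\notin I(E)$, then all tuples of $E$ have the same $i$th coordinate.
\item[(iii)] $r(E)\geq b(I(E))$.
\end{itemize}
In particular, a minimal octahedral system $E$ has at least $2+\sum_{i\in I(E)}(m_i-2)$ edges.
\end{proposition}
\begin{proof}
Two subspaces meeting only in $0$ keep this property when tensored with a fixed space. A partition disconnecting a projection would thus disconnect $E$, which proves (i). A proper subset of $V_i$ is linearly independent in $Q_i$, so it is connected only if it is a singleton. This gives (ii).

We prove (iii) by induction on $n$, the case $n=1$ being clear. Let $E'$ be the projection of $E$ to the first $n-1$ coordinates. If $n\notin I(E)$, then $r(E)=r(E')$ by (ii), and we are done. Otherwise, let $W_v$ be the span of $E_v$ for $v\in V_n$, and put $W=\sum_vW_v$ and $Z=\bigcap_vW_v$. The span of $E$ is the image of the map
$$\bigoplus_{v\in V_n}W_v\to W\otimes Q_n,\qquad (w_v)\mapsto\sum_vw_v\otimes\bar v.$$
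The kernel consists of the families whose members are all equal, so it is isomorphic to $Z$. Since $\dim W=r(E')$, we obtain
\begin{equation}\label{eq:rank}
r(E)=\sum_v\dim W_v-\dim Z=r(E')+(m_n-2)\dim Z+\varepsilon,
\end{equation}
where $\varepsilon=\sum_v\dim(W_v/Z)-\dim(W/Z)\geq0$. If $Z=0$, the map is injective, and the last coordinate yields a partition disconnecting $E$. So $\dim Z\geq1$, and induction applied to $E'$ completes the proof.
\end{proof}

Let $\Gamma$ be a tree on $\{1,\ldots,n\}$ in which node $i$ has degree at most $m_i$. In each $V_i$ choose distinct vertices $v_{ij}$, one for each neighbour $j$ of $i$, and call the other vertices {\em free}. For $l\neq i$ put $v_{i\to l}=v_{ij}$, where $j$ follows $i$ on the path from $i$ to $l$. For each $l$ and each free vertex $x\in V_l$, form the tuple consisting of $x$ and the vertices $v_{i\to l}$ with $i\neq l$. These tuples make up the {\em tree system} $E_\Gamma$. This is a closed form of the inductive construction in~\cite[Section 2]{DMS}.

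\begin{proposition}\label{prop:tree}
A tree system $E_\Gamma$ is an octahedral system without isolated vertex and with $2+\sum_i(m_i-2)$ edges. If all $m_i\geq3$, it determines $\Gamma$.
\end{proposition}
\begin{proof}
Consider the umbrellas $U_l=\{e: e_i=v_{i\to l}\text{ for all }i\neq l\}$. If $l$ and $j$ are adjacent, the tuple of $U_l$ through $v_{lj}$ equals the tuple of $U_j$ through $v_{jl}$. These tuples cancel in pairs, so $E_\Gamma=U_1+\cdots+U_n$ is an octahedral system. It has one edge for each of the $\sum_im_i-2(n-1)$ free vertices. The component of $\Gamma-i$ containing a neighbour $j$ contains a leaf of $\Gamma$. The class of that leaf has a free vertex, whose edge passes through $v_{ij}$. So no vertex is isolated.

For $i\neq l$, every edge contains $v_{i\to l}$ or $v_{l\to i}$. If $m_l\geq3$, then $v_{i\to l}$ is therefore the only vertex of $V_i$ that shares edges with two different vertices of $V_l$. Finally, $j$ and $l$ are adjacent exactly when $v_{i\to j}=v_{i\to l}$ for all $i\notin\{j,l\}$.
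\end{proof}

\section{Additional results}\label{sec:add}

This section supplies the examples needed for Theorems~\ref{thm:main} and~\ref{thm:gap}, and records a consequence of Theorem~\ref{thm:nu}.

\begin{proposition}\label{prop:sharp}
For all $m_i\geq2k_i\geq2$, each bound of Theorem~\ref{thm:main} is attained by a configuration in relative general position with sizes $m_i$ and Tukey depths $k_i$.
\end{proposition}
\begin{proof}
Put $K=k_1\cdots k_{d+1}$. Take $p_0,p_1,\ldots,p_{d+1}\in\R^d$, any $d$ of them linearly independent, with $p_1+\cdots+p_{d+1}=\zero$. Any $d+1$ of them have a linear dependence that is unique up to scaling and has no zero coefficient.

For the lower bound, let $\S_i$ consist of $k_i$ copies of $p_i$, $k_i$ copies of $-p_i$, and $m_i-2k_i$ copies of $p_0$. A colourful set using at most $d$ distinct vectors does not have $\zero$ in its convex hull. This gives relative general position, and excludes the tuples using $p_0$ more than once. Among the tuples not using $p_0$, exactly two sign patterns contain $\zero$. Among those using $p_0$ in colour $i$ only, exactly one does. The depth is thus
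$$2K+\sum_i(m_i-2k_i)\frac K{k_i}=K\Big(\sum_i\frac{m_i}{k_i}-2d\Big).$$

For the upper bound we adapt the example of~\cite{ABP}. Let $\S_i$ consist of $k_i$ copies of $p_i$ and $m_i-k_i$ copies of $-p_i$. A tuple contains $\zero$ exactly when all its signs agree.
\end{proof}

\begin{proposition}\label{prop:real}
Every tree system with $d+1\geq2$ classes equals $E(\S)$ for a configuration $\S$ in relative general position in $\R^d$ in which each colour sums to $\zero$. If $m=\min_im_i\geq3$, there is also such a configuration of depth $\sum_im_i-2d+m-2$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a tree on $d+1$ nodes. In each $V_i$ choose disjoint nonempty proper subsets $P_{ij}$, one for each neighbour $j$ of $i$. Index the coordinates of $\R^d$ by the $d$ adjacent pairs of $\Gamma$. Send $v\in V_i$ to the point whose coordinate at $\{i,j\}$ is $m_i-|P_{ij}|$ if $v\in P_{ij}$ and $-|P_{ij}|$ otherwise, and whose coordinates at the pairs not containing $i$ are zero. Each colour sums to $\zero$.

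Suppose that $\sum_i\lambda_ie_i=\zero$ with $\lambda_i\geq0$ not all zero. The coordinate $\{i,j\}$ shows that $\lambda_i>0$ if and only if $\lambda_j>0$. Hence all $\lambda_i$ are positive, which gives relative general position. It also shows that, for each adjacent pair, exactly one of $e_i\in P_{ij}$ and $e_j\in P_{ji}$ holds. Conversely, under this condition we can solve for positive $\lambda_i$ along the tree.

Orient $\{i,j\}$ from $i$ to $j$ when $e_i\in P_{ij}$. All outdegrees are at most one. The condition therefore says that exactly one node $l$ has $e_l\notin\bigcup_jP_{lj}$, and that $\Gamma$ is oriented towards $l$. With $P_{ij}=\{v_{ij}\}$ we get $E(\S)=E_\Gamma$.

For the last statement, assume $m_1=m$ and let $\Gamma$ be the path $1,2,\ldots,d+1$. Take $|P_{21}|=2$ and all other $P_{ij}$ of size one. Compared with the tree system, we gain $m_1-1$ edges with $l=1$ and lose one edge with $l=2$.
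\end{proof}

When all $m_i\geq d+1$, a generic small perturbation preserving the zero sums puts the configurations of Proposition~\ref{prop:real} in general position, without changing $E(\S)$.

It was asked in~\cite{DMS} whether $\nu$ increases with each of its arguments. Theorem~\ref{thm:nu} gives the answer.

\begin{proposition}
The function $\nu$ is nondecreasing in each argument, but not strictly increasing.
\end{proposition}
\begin{proof}
Increasing one size decreases no entry of the sorted sequence, and each term of the minimum in Theorem~\ref{thm:nu} is nondecreasing in these entries. On the other hand, the formula gives $\nu(2,2,3,3,3,3)=\nu(2,3,3,3,3,3)=6$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}
\subsection{Technical lemmas}
Lemmas~\ref{lem:top} and~\ref{lem:geo} turn Tukey depth into statements about spanning and independence. Lemmas~\ref{lem:aniso} and~\ref{lem:step} then produce many linearly independent functions on $E(\S)$.

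\begin{lemma}\label{lem:top}
Let $X$ be a nonempty finite polyhedral complex with subcomplexes $D_v$, for $v\in\bigcup_{i=1}^nV_i$, and let $E\subseteq V_1\times\cdots\times V_n$. Suppose that, for each nonempty colourful set $\sigma$, the intersection $D_\sigma=\bigcap_{v\in\sigma}D_v$ is empty if $\sigma\in E$ and contractible otherwise. For $u\in X$ put $V_i^u=\{v\in V_i:u\notin D_v\}$.

Let $\F$ be a field of characteristic two, let $\rho_i:\F^{V_i}\to R_i$ be linear surjections with kernels $A_i$, and let $\rho_E:\F^E\to\bigotimes_iR_i$ be the restriction of $\bigotimes_i\rho_i$.
\begin{itemize}
\item[(a)] Suppose that $(\rho_i(v))_{v\in V_i^u}$ spans $R_i$ for all $i$ and $u$, and that $X$ is contractible of dimension at most $n-1$. Then $\rho_E$ is surjective.
\item[(b)] Suppose that $(\rho_i(v))_{v\in V_i^u}$ is linearly independent for all $i$ and $u$. Then
$$\dim\ker\rho_E\leq\dim\widetilde H^{n-2}(X;\F)\cdot\prod_i\dim A_i.$$
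\end{itemize}
\end{lemma}
\begin{proof}
Let $C$ be the tensor product of the two-term cochain complexes $A_i\to\F^{V_i}$, placed in degrees $0$ and $1$. Then $C=\bigoplus_\sigma A_\sigma$, where $\sigma$ runs over the colourful sets and $A_\sigma=\bigotimes_{i:\,\sigma\cap V_i=\emptyset}A_i$ has degree $|\sigma|$. By the K\"unneth formula, the only cohomology of $C$ is $\bigotimes_iR_i$, in degree $n$. The space $\F^E$ is a subcomplex in degree $n$, and the quotient $\bar C=C/\F^E$ satisfies
$$H^{n-1}(\bar C)\cong\ker\rho_E,\qquad H^n(\bar C)\cong\operatorname{coker}\rho_E.$$

Put $D_\emptyset=X$ and write $C^*(\cdot)$ for cellular cochains. Restriction of cochains makes
$$M=\bigoplus_\sigma A_\sigma\otimes C^*(D_\sigma)$$
a quotient complex of $C\otimes C^*(X)$. The constant $0$-cochains embed $\bar C$ in $M$. In $M/\bar C$, the summands with $\sigma\neq\emptyset$ form a subcomplex. Filtering by $|\sigma|$ shows that it is acyclic, since the nonempty $D_\sigma$ occurring in it are contractible. So $H^j(M/\bar C)\cong A_\emptyset\otimes\widetilde H^j(X)$, and we have exact sequences
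\begin{equation}\label{eq:exact}
A_\emptyset\otimes\widetilde H^{j-1}(X)\to H^j(\bar C)\to H^j(M).
\end{equation}

Now filter $M$ by the dimension of the cells of $X$. A cell $c$, with $u$ in its relative interior, contributes to the associated graded complex the summand
$$\bigotimes_i\big(A_i\to\F^{V_i\setminus V_i^u}\big),$$
with degrees raised by $\dim c$. The maps here are coordinate projections.

In case (a) they are all surjective, so the summand has cohomology only in degree $\dim c\leq n-1$. Hence $H^n(M)=0$, and \eqref{eq:exact} with $j=n$ applies. In case (b) they are all injective, so the summand has cohomology only in degree $n+\dim c$. Hence $H^{n-1}(M)=0$, and \eqref{eq:exact} with $j=n-1$ applies.
\end{proof}

In the rest of this subsection, $\S$ satisfies the hypotheses of Theorem~\ref{thm:main} and is in relative general position. We put $n=d+1$, $E=E(\S)$, and $K=k_1\cdots k_n$. For all $u\in\R^d$ we have
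\begin{equation}\label{eq:tukey}
|\{v\in V_i:u\cdot v\geq0\}|\geq k_i,\qquad|\{v\in V_i:u\cdot v>0\}|\leq m_i-k_i.
\end{equation}

\begin{lemma}\label{lem:geo}
Let $\F$ be a field of characteristic two. For each $i$, let $(\rho_i(v))_{v\in V_i}$ be a family spanning an $\F$-vector space $R_i$. For a tuple $e$ write $\rho(e)=\bigotimes_i\rho_i(e_i)$. Let $x\in V_j$.
\begin{itemize}
\item[(a)] Suppose that, for each $i$, any $k_i$ members of the $i$th family span $R_i$. Then the $\rho(e)$ with $e\in E_x$ span $\bigotimes_{i\neq j}R_i$.
\item[(b)] Suppose that, for each $i$, any $m_i-k_i$ members of the $i$th family are linearly independent. Then the $\rho(e)$ with $e\in E_x$ are linearly independent. Moreover, the space of linear relations among the $\rho(e)$ with $e\in E$ has dimension at most $K$.
\end{itemize}
\end{lemma}
\begin{proof}
We begin with the statements on $E_x$. Consider the colourful sets $\sigma\notin E_x$ that avoid $V_j$, including the empty set. For each of them $\zero\notin\conv(\sigma\cup\{x\})$. So there is a vector $u_\sigma$ with $u_\sigma\cdot x=-1$ and $u_\sigma\cdot v<0$ for all $v\in\sigma$. Choose $\eta_0>0$ with $u_\sigma\cdot v\leq-\eta_0$ for all these pairs $(\sigma,v)$. The convex hull $X$ of the $u_\sigma$ has dimension at most $d-1$. For $\eta\in\{0,\eta_0\}$ put
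$$D_v=\{u\in X:u\cdot v\leq-\eta\},$$
and subdivide $X$ so that these sets are subcomplexes.

If $\sigma\notin E_x$, then $D_\sigma$ is convex and contains $u_\sigma$. If $\sigma\in E_x$, then $-x$ is a positive combination of $\sigma$, so $D_\sigma$ is empty. Lemma~\ref{lem:top} thus applies to $E_x$ and the $d$ classes other than $V_j$. For $\eta=\eta_0$, \eqref{eq:tukey} gives $|V_i^u|\geq k_i$, and (a) follows. For $\eta=0$ it gives $|V_i^u|\leq m_i-k_i$, and the first part of (b) follows since $X$ is contractible.

For the second part of (b), let $X$ be the boundary of $[-1,1]^d$, subdivided by the hyperplanes $v^\perp$, and let $D_v=\{u\in X:u\cdot v\leq0\}$. If $\sigma\in E$, then $\zero$ is interior to $\conv(\sigma)$, so $D_\sigma$ is empty. For any other nonempty colourful set $\sigma$, some $u_\sigma\in X$ has $u_\sigma\cdot v<0$ for all $v\in\sigma$. Moving along segments to $u_\sigma$ and projecting radially onto $X$ contracts $D_\sigma$. Again $|V_i^u|\leq m_i-k_i$. Lemma~\ref{lem:top}(b) gives the result, because $\dim\widetilde H^{d-1}(X)=1$ and $\dim A_i\leq k_i$.
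\end{proof}

We now fix the field. Enlarge the classes to disjoint index sets $B_i\supseteq V_i$ with $|B_i|=2(m_i-k_i)$. Let $\F$ be the field of rational functions over $\F_2$ in indeterminates $\alpha_w$, for $w\in\bigcup_iB_i$. For $v\in V_i$ put
$$q_i(y)=\prod_{w\in B_i\setminus V_i}(y+\alpha_w),\qquad c_v=\prod_{w\in V_i\setminus\{v\}}(\alpha_v+\alpha_w)^{-1},\qquad t_v=c_v\,q_i(\alpha_v).$$
Note that $\deg q_i=m_i-2k_i$. Comparing the coefficients of $y^{m_i-1}$ in the Lagrange interpolation of $y^s$ gives
\begin{equation}\label{eq:lagrange}
\sum_{v\in V_i}c_v\alpha_v^s=0\qquad\text{for }0\leq s\leq m_i-2.
\end{equation}
For a tuple $e$, write $\alpha_e=(\alpha_{e_i})_i$, $c_e=\prod_ic_{e_i}$, and $t_e=\prod_it_{e_i}$. The polynomials below have coefficients in $\F$ and variables among $y_1,\ldots,y_n$, and $\deg_i$ denotes the degree in $y_i$.

\begin{lemma}\label{lem:aniso}
Let $x\in V_j$, and let $p$ be a nonzero polynomial in the $y_i$, $i\neq j$, with $\deg_ip<k_i$ for all $i\neq j$. Then $\sum_{e\in E_x}t_e\,p(\alpha_e)^2\neq0$.
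\end{lemma}
\begin{proof}
Let $\K\subseteq\F$ be the subfield of squares. We first show that any $\ell=m_i-k_i$ of the $t_v$, $v\in V_i$, are linearly independent over $\K$. Take $Y\subseteq V_i$ of size $\ell$, write $B_i\setminus Y=\{w_1,\ldots,w_\ell\}$, and suppose that $\sum_{v\in Y}\lambda_vt_v=0$ with $\lambda_v\in\K$. Since $t_v=c_v^2\prod_{w\in B_i\setminus\{v\}}(\alpha_v+\alpha_w)$, this reads
$$\sum_{v\in Y}\gamma_v\prod_{s=1}^{\ell}(\alpha_v+\alpha_{w_s})=0,\qquad\text{where }\gamma_v=\lambda_vc_v^2\prod_{w\in Y\setminus\{v\}}(\alpha_v+\alpha_w).$$
Derivations vanish on squares, so $\partial\gamma_v/\partial\alpha_{w_s}=0$. Differentiate successively with respect to $\alpha_{w_\ell},\ldots,\alpha_{w_1}$. We obtain $\sum_{v\in Y}\gamma_vf(\alpha_v)=0$ for one monic polynomial $f$ of each degree $\ell-1,\ldots,0$. The Vandermonde determinant shows that all $\gamma_v$, and hence all $\lambda_v$, vanish.

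The squarefree monomials in the $\alpha_w$ form a basis of $\F$ over $\K$. So multiplication embeds in $\F$ the tensor product over $\K$ of the fields $\K(\alpha_w:w\in B_i)$, $i\neq j$. Apply Lemma~\ref{lem:geo}(b) over $\K$, with $\rho_i(v)=t_v$. It shows that the $t_e$, $e\in E_x$, are linearly independent over $\K$.

Next apply Lemma~\ref{lem:geo}(a) over $\F$, with $\rho_i(v)=(1,\alpha_v,\ldots,\alpha_v^{k_i-1})$. It shows that $p(\alpha_e)\neq0$ for some $e\in E_x$. The sum in the statement is thus a nontrivial $\K$-linear combination of the $t_e$.
\end{proof}

For a vector $a=(a_1,\ldots,a_n)$ of nonnegative integers, consider the functions $e\mapsto f(\alpha_e)$ on $E$, where $\deg_if<a_i$ for all $i$. Let $h(a)$ be the dimension of this space of functions. Clearly $h(a)\leq|E|$.

\begin{lemma}\label{lem:step}
Suppose that $0\leq a_j<m_j$ and that $k_i\leq a_i\leq m_i-k_i$ for all $i\neq j$. Then increasing $a_j$ by one increases $h(a)$ by at least $K/k_j$.
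\end{lemma}
\begin{proof}
Write $\prod_{i\neq j}q_i(y_i)=q'q''$, where $\deg_iq'=a_i-k_i$ and $\deg_iq''=m_i-k_i-a_i$ for $i\neq j$. This is possible because $q_i$ is a product of $m_i-2k_i$ linear factors. The polynomials $p$ in the $y_i$, $i\neq j$, with $\deg_ip<k_i$ form a space of dimension $K/k_j$. For each of them, $y_j^{a_j}q'p$ satisfies the degree bounds once $a_j$ has been increased. It therefore suffices to show that, for $p\neq0$, no polynomial
$$g=y_j^{a_j}q'p+\sum_{0\leq s<a_j}y_j^sg_s$$
vanishes at all $\alpha_e$ with $e\in E$. Here the $g_s$ do not involve $y_j$ and satisfy $\deg_ig_s<a_i$ for $i\neq j$.

Let $f$ be a polynomial in the $y_i$, $i\neq j$, with $\deg_if\leq m_i-2$. We claim that
$$\Lambda(f)=\sum_{e\in E_x}c_ef(\alpha_e)$$
does not depend on $x\in V_j$. It is enough to treat a monomial $\prod_iy_i^{s_i}$. Apply Proposition~\ref{prop:tensor} with $\phi_j$ the indicator function of two vertices of $V_j$, and $\phi_i(v)=c_v\alpha_v^{s_i}$ for $i\neq j$. These functions have zero sum by \eqref{eq:lagrange}, and the claim follows.

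Suppose now that $g$ vanishes on $E$. For $x\in V_j$, substitute $y_j=\alpha_x$ in $q''pg$. The result vanishes on $E_x$, and its degree in $y_i$ is at most
$$(m_i-k_i-a_i)+(k_i-1)+(a_i-1)=m_i-2.$$
Applying $\Lambda$ gives
$$\Lambda(q'q''p^2)\,\alpha_x^{a_j}+\sum_{s<a_j}\Lambda(q''pg_s)\,\alpha_x^s=0\qquad\text{for all }x\in V_j.$$
The leading coefficient equals $\sum_{e\in E_x}t_ep(\alpha_e)^2$, which is nonzero by Lemma~\ref{lem:aniso}. We have found a polynomial of degree $a_j<m_j$ with $m_j$ distinct roots, a contradiction.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:nu}]
Denote by $N_s$ the term of index $s$ in the minimum. Let $E$ be an octahedral system without isolated vertex, and partition it into minimal systems $E^1,\ldots,E^c$. Let $s\in\{0,\ldots,n\}$ be the largest index with $m_s\leq c$. By Proposition~\ref{prop:rank}(ii), a class covered by no $E^t$ has at most $c$ vertices. Hence every $i>s$ belongs to some $I(E^t)$. Each $I(E^t)$ is nonempty, since a single tuple is not an octahedral system. Proposition~\ref{prop:rank} now gives
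$$|E|\geq2c+\sum_{t=1}^c\sum_{i\in I(E^t)}(m_i-2)\geq2c+\sum_{i>s}(m_i-2)+(c-n+s)^+(m_1-2)\geq N_s.$$

Conversely, a tree system on a path has $N_0$ edges. Since $N_1>N_0$, it remains to attain $N_s$ for $s\geq2$. Put $c=m_s$ and choose nonempty sets $I_1,\ldots,I_c$ as follows. If $c\leq n-s$, let them partition $\{s+1,\ldots,n\}$. Otherwise take the singletons $\{i\}$ with $i>s$, together with $c-n+s$ copies of $\{1\}$.

Number the vertices of each class. For each $t$, take a tree system on the classes indexed by $I_t$. Complete its edges with the vertex numbered $\min(t,m_i)$ in each $V_i$ with $i\notin I_t$. The resulting $c$ octahedral systems use distinct vertices of $V_s$, so they are disjoint, and their union has $N_s$ edges. A class indexed by some $I_t$ is covered, and any other class is covered because its size is at most $c$.

If all $m_i=m$, then $N_0=n(m-2)+2$, while $N_s=2m+\max(n-s,m)(m-2)\geq m^2=N_n$ for $s\geq1$.
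\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\S$ is in relative general position. Start from $a=(0,k_2,\ldots,k_n)$ and raise $a_1$ to $m_1-k_1$. Then, for $j=2,\ldots,n-1$ in turn, raise $a_j$ from $k_j$ to $m_j-k_j$. Finally raise $a_n$ from $k_n$ to $m_n$. Lemma~\ref{lem:step} applies at every unit step, so
$$|E|\geq(m_1-k_1)\frac K{k_1}+\sum_{j=2}^{n-1}(m_j-2k_j)\frac K{k_j}+(m_n-k_n)\frac K{k_n}=K\Big(\sum_{j=1}^n\frac{m_j}{k_j}-2d\Big).$$

For the upper bound, apply Lemma~\ref{lem:geo}(b) with $\rho_i(v)=(1,\alpha_v,\ldots,\alpha_v^{m_i-k_i-1})$. The $|E|$ vectors $\rho(e)$ lie in a space of dimension $\prod_i(m_i-k_i)$ and satisfy at most $K$ independent relations.

If $\S$ is arbitrary, apply to each colour its own invertible linear map, generic and close to the identity. This preserves the Tukey depths. Since the points are nonzero, any $d$ points of distinct colours become linearly independent. A tuple whose convex hull misses $\zero$ still misses it, so the depth does not increase, and the lower bound follows. Sharpness is Proposition~\ref{prop:sharp}.
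\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Let $\S_i$ consist of $m$ samples of $\xi_i$, all samples being independent. The probability in question is the expectation of $\depth(\S)/m^{d+1}$, a quantity lying in $[0,1]$. Fix $0<\eta<\min_i\tau_i$. Empirical frequencies converge uniformly over halfspaces~\cite{VC}. So, with probability tending to one, $\zero$ has Tukey depth at least $\lfloor(\tau_i-\eta)m\rfloor$ in every $\S_i$. Under the additional hypothesis, $\S$ is almost surely in relative general position. Apply Theorem~\ref{thm:main}, let $m\to\infty$, and then let $\eta\to0$.
\end{proof}

\section{Configurations of small depth}\label{sec:small}

In this section $m$ is an integer with $3\leq m\leq m_i$ for all $i$. We examine when Proposition~\ref{prop:rank}(iii) is close to an equality.

Consider a nonempty family $(U_i)_{i\in I}$, where $U_i$ is an umbrella of colour $i$. Its {\em incidence graph} joins each $U_i$ to the tuples it contains. As observed in~\cite{Sar}, there is no cycle: passing through $U_i$ changes the $i$th coordinate, and no other umbrella can restore it. We call the family {\em linked} if this graph is a tree.

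\begin{lemma}\label{lem:linked}
Let $(U_i)_{i\in I}$ be linked, with union $Y$. Then the $U_i$ are linearly independent under symmetric difference, $r(Y)=b(I)$, and every minimal octahedral system contained in $Y$ is the sum of a linked subfamily.
\end{lemma}
\begin{proof}
The incidence graph of a nonempty subfamily has a leaf. That leaf is a tuple lying in exactly one umbrella of the subfamily, which proves independence.

Counting in the incidence tree gives $|Y|=b(I)+|I|$. In a partition disconnecting $Y$, each umbrella would lie within one part, which is impossible for a linked family. So $Y$ is connected, and $r(Y)\geq b(I)$ by Proposition~\ref{prop:rank}. The octahedral systems contained in $Y$ thus form a space of dimension $|Y|-r(Y)\leq|I|$. Hence the $U_i$ are a basis of this space and $r(Y)=b(I)$. The sum of a subfamily that is not linked is the disjoint union of the sums over its components, so it is not minimal.
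\end{proof}

\begin{proposition}\label{prop:stab}
Let $E$ be connected, with $I=I(E)\neq\emptyset$ and $r(E)<b(I)+m-2$. Then $E$ is contained in the union of a linked family $(U_i)_{i\in I}$.
\end{proposition}
\begin{proof}
We use induction on $n$. The case $|I|=1$ is clear, and a class that is not covered can be dropped. So assume that $n\geq2$ and that all classes are covered. Use the notation of \eqref{eq:rank}, and put $I'=\{1,\ldots,n-1\}$. That equation and Proposition~\ref{prop:rank} give
$$\dim Z=1,\qquad\varepsilon<m-2,\qquad r(E')<b(I')+m-2.$$
By induction, $E'$ lies in the union of a linked family $(U'_i)_{i\in I'}$, with incidence tree $G$. Let $z$ be the nonzero vector of $Z$.

\begin{claim}\label{claim:product}
There is a tuple $p\in V_1\times\cdots\times V_{n-1}$ with $z=\bar p$.
\end{claim}

Suppose not. For any ordering of the spaces $W_v/Z$, the number $\varepsilon$ is the sum of the dimensions of the intersections of each space with the sum of its predecessors. Since $\varepsilon<m_n-2$, some two of the spaces meet trivially. Putting these two first, we find a third that meets their sum trivially. Label these three vertices $1,2,3$, so that the sum of $W_1/Z$, $W_2/Z$, and $W_3/Z$ is direct.

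For $s=1,2,3$, choose an inclusion-minimal $F_s\subseteq E_s$ with $\sum_{f\in F_s}\bar f=z$. No nonempty proper subset of $F_s$ has its sum in $Z$. Let $s\neq t$. The sets $F_s$ and $F_t$ are disjoint, because a common element $f$ would have $\bar f\in W_s\cap W_t=Z$, that is, $\bar f=z$. So $F_s\cup F_t$ is an octahedral system. It is minimal: the parts of a subsystem in $F_s$ and in $F_t$ have the same sum, which lies in $Z$, so they are both empty or both full. By Lemma~\ref{lem:linked},
$$F_s+F_t=\sum_{i\in J_{st}}U'_i$$
for a linked subfamily. Its incidence graph $G_{st}$ is a subtree of $G$.

Adding the three equations shows that each index lies in none or in exactly two of $J_{12},J_{13},J_{23}$. Hence there are disjoint sets $J_1,J_2,J_3$ with $J_{st}=J_s\cup J_t$, and
$$P=F_s+\sum_{i\in J_s}U'_i$$
does not depend on $s$. We have $\sum_{f\in P}\bar f=z$. A tuple of $P$ lies outside $F_s$ or outside $F_t$, so it belongs to an umbrella indexed by $J_{st}$. Thus $P\subseteq G_{12}\cap G_{13}\cap G_{23}$. This intersection of subtrees is connected and contains no umbrella, so it has at most one node. Therefore $P$ is a single tuple $p$ with $\bar p=z$. This contradiction proves Claim~\ref{claim:product}.

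\begin{claim}\label{claim:conn}
For every $v\in V_n$, the set $E_v^+=E_v\cup\{p\}$ is connected.
\end{claim}

Suppose that $E_v^+$ has a partition into $F\ni p$ and $F'\neq\emptyset$ whose spans meet only in $0$. Consider a vector in the span of $F'\times\{v\}$ that also lies in the span of the rest of $E$. It gives an identity
$$w'\otimes\bar v=w\otimes\bar v+\sum_{x\neq v}w_x\otimes\bar x,$$
with $w'$ in the span of $F'$, $w$ in the span of $F$, and $w_x\in W_x$. Then $w+w'=w_x$ for all $x\neq v$. So $w+w'$ belongs to $Z$, which lies in the span of $F$. It follows that $w'=0$. This contradicts the connectedness of $E$ and proves Claim~\ref{claim:conn}.

\medskip
The span of $E_v^+$ is $W_v$. Put $I_v=I(E_v^+)$ and write $\dim W_v=b(I_v)+\delta_v$, where $\delta_v\geq0$ by Proposition~\ref{prop:rank}. Every $i\in I'$ belongs to some $I_v$, since otherwise all edges would have $i$th coordinate $p_i$. By \eqref{eq:rank},
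$$r(E)-b(I)=\sum_{i\in I'}\big(|\{v:i\in I_v\}|-1\big)(m_i-2)+\sum_v\delta_v.$$
The left side is less than $m-2$. Hence each $i\in I'$ lies in exactly one $I_v$, and each $\delta_v<m-2$.

If $I_v=\emptyset$, then $E_v^+=\{p\}$. Otherwise induction places $E_v^+$ in the union of a linked family indexed by $I_v$; append the coordinate $v$ to all its tuples. These families, together with the umbrella $\{p\}\times V_n$, form the required linked family.
\end{proof}

\begin{proposition}\label{prop:class}
A minimal octahedral system without isolated vertex and with fewer than $m+\sum_i(m_i-2)$ edges is a tree system.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:stab}, the system $E$ lies in the union $Y$ of a linked family $U_1,\ldots,U_n$. By Lemma~\ref{lem:linked}, it is the sum of a linked subfamily. The $i$th coordinate is constant on a linked subfamily omitting $U_i$, so $E=U_1+\cdots+U_n$.

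Let $g_p$ be the number of these umbrellas containing $p\in Y$. Then
$$\sum_im_i-2\sum_{p\in Y}\lfloor g_p/2\rfloor=|E|\leq r(Y)+1=\sum_im_i-2(n-1).$$
Counting in the incidence tree gives $\sum_p(g_p-1)=n-1$. Thus $\sum_p\lfloor g_p/2\rfloor\geq\sum_p(g_p-1)$, which forces $g_p\leq2$ for all $p$.

The intersecting pairs of umbrellas therefore form a tree $\Gamma$. For adjacent $i$ and $j$, let $v_{ij}$ be the $i$th coordinate of the tuple in $U_i\cap U_j$. For fixed $i$ these vertices are distinct. The $i$th coordinate is constant along paths of the incidence tree avoiding $U_i$. So all tuples of $U_l$ have $i$th coordinate $v_{i\to l}$ when $i\neq l$. The $U_l$ are thus the umbrellas in the proof of Proposition~\ref{prop:tree}, and $E=E_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Use Lemma~\ref{lem:geo} over $\F_2$ with all $k_i=1$. Part (a), with $\rho_i(v)=1$, shows that $E(\S)$ has no isolated vertex. Part (b), with $\rho_i(v)=\bar v$, shows that $E(\S)$ contains at most one nonempty octahedral system, so it is minimal. (The first fact is due to B\'ar\'any~\cite{Bar}. The second is equivalent to the computation of a Betti number in~\cite{ABP}.) Since $N=2+\sum_i(m_i-2)$, Propositions~\ref{prop:class} and~\ref{prop:tree} give the alternative in the theorem. Proposition~\ref{prop:real} gives the examples.
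\end{proof}

The classification above concerns the bound with all $k_i=1$, and we leave the general case open.

\begin{question}
Which configurations attain the lower bound of Theorem~\ref{thm:main} when some $k_i\geq2$?
\end{question}

\end{document}
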